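\documentclass{amsproc}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\RN}{\mathrm{N}}
\newcommand{\nd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\BJ}{\boldsymbol{J}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Optimal Prime Geodesic Theorems with Holonomy]{Optimal Prime Geodesic Theorems with Holonomy on Bianchi Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
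We determine, unconditionally, the true size of the error term in two forms of the prime geodesic theorem on Bianchi manifolds. Uniformly over arcs of holonomy, the error has exact order $x^{3/2}/\log x$ for almost all $x$. For discs of complex lengths, its optimal exponent in square mean is $5/4$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an imaginary quadratic field $F$ of class number one, with ring of integers $\SO$, and let $\varGamma=\mathrm{PSL}_2(\SO)$. A closed geodesic on $\varGamma\backslash\BH^3$ corresponds to a conjugacy class $\{P\}$ with eigenvalues $\pm a^{\pm1}$, $|a|>1$. Its norm is $|a|^2$ and its holonomy is $\arg(a^2)$. The two are combined in the complex length $\log (a^2)$, a point on the cylinder $\BC/2\pi i\BZ$.

In 1983, Sarnak \cite{Sar} showed that the number of prime geodesics of norm at most $x$ satisfies
\begin{equation}\label{1eq: PGT}
\pi_\varGamma(x)=\mathrm{li}(x^2)+E_\varGamma(x),\qquad E_\varGamma(x)\ll x^{5/3+\ve}.
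\end{equation}
In 2001, Koyama \cite{Koy} reached the exponent $11/7$ for $F=\BQ(i)$ under a mean Lindel\"of hypothesis for symmetric square $L$-functions. After the works \cite{BCC,BBCL,Qi}, among others, this hypothesis was recently proved by Li and Qi \cite{LQ}, who deduced the exponent $36/23$. Kaneko \cite{Kan} has obtained $161/106=1.518\ldots$, and $41/30=1.366\ldots$ in square mean (see \cite{BCC,CCL} for earlier results in square mean). None of these exponents is expected to be the true one.

In 1999, Sarnak and Wakayama \cite{SW} proved that holonomies are equidistributed; see also \cite{MMO}. Dever and Mili\'cevi\'c \cite{DM} counted geodesics by length and holonomy simultaneously on compact hyperbolic $3$-manifolds. Their `ambient' prime geodesic theorem has Sarnak's exponent $5/3$.

The purpose of this paper is to find the \emph{true} exponents in two such counting problems with sharp cutoffs. For an arc $J\subset\BR/2\pi\BZ$, let $\pi_\varGamma(x;J)$ count the prime geodesics of norm at most $x$ with holonomy in $J$, and set
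\[
\varDelta_\varGamma(x)=\sup_J\Big|\pi_\varGamma(x;J)-\frac{|J|}{2\pi}\mathrm{li}(x^2)\Big|.
\]

\begin{thm}\label{thm: arcs}
There are constants $c_1,c_2>0$ such that
\begin{equation}\label{1eq: arcs}
c_1\frac{x^{3/2}}{\log x}\leqslant\varDelta_\varGamma(x)\leqslant c_2\frac{x^{3/2}}{\log x}.
\end{equation}
Here the lower bound holds for every large $x$, and the upper bound holds for all $x\in[2,X]$ outside a set of measure $O(X^{22/23})$.
\end{thm}

Thus, for almost all $x$, holonomies equidistribute in every arc $J$ as soon as $|J|\sqrt x\to\infty$. This fails for $|J|=1/\sqrt x$.

Next let $D(\tau,r)$ be the disc on the cylinder with center $\tau$ and radius $r\leqslant1$. Let $\pi_\varGamma(\tau,r)$ count the prime geodesics with complex length in $D(\tau,r)$. Define
\[
E_\varGamma(\tau,r)=\pi_\varGamma(\tau,r)-\iint_{D(\tau,r)}\frac{e^{2\ell}\,\nd\ell\,\nd\theta}{2\pi\ell},
\]
\[
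\mathrm{Var}(X,r)=\int_{\log X}^{\log X+1}\!\!\int_0^{2\pi}E_\varGamma(\ell+i\theta,r)^2\,\nd\theta\,\nd\ell .
\]

\begin{thm}\label{thm: discs}
Let $\ve>0$ and let $X$ be large. Uniformly for $X^{-1/2}\leqslant r\leqslant1$,
\begin{equation}\label{1eq: upper}
\mathrm{Var}(X,r)\ll_\ve rX^{5/2+\ve}.
\end{equation}
This is optimal at every scale: for $X^{-1/2}\leqslant r\leqslant1/2$,
\begin{equation}\label{1eq: lower}
\sup_{r\leqslant r'\leqslant2r}\mathrm{Var}(X,r')\gg_\ve rX^{5/2-\ve}.
\end{equation}
\end{thm}

\begin{remark}
There are about $x$ complex lengths of norm $\asymp x$. Their multiplicities have size $x^{1+o(1)}$ and fluctuate like class numbers. Independent fluctuations would produce an error of size about $rx^{3/2}$ in a disc. So \eqref{1eq: upper} expresses more than square-root cancellation among these class numbers: the variance is governed by the perimeter rather than the area. For unweighted lattice points this is a classical theorem of Kendall \cite{Ken}.
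\end{remark}

\begin{remark}
We do not improve the pointwise bound for $E_\varGamma(x)$ itself. To remove the exceptional set from Theorem \ref{thm: arcs} one would need $E_\varGamma(x)\ll x^{3/2}/\log x$, which we have not been able to prove. Nor does the proof of Theorem \ref{thm: discs} apply to $E_\varGamma(x)$, because a half-cylinder does not move under rotations.
\end{remark}

Let us outline the method. Following Bykovski\u{\i} \cite{Byk}, Soundararajan and Young \cite{SY}, and Balog et al.\ \cite{BBCL}, we write the multiplicity of a trace $n$ as the value $L(1,n)$ of a Zagier $L$-function. We cut its Dirichlet series into pieces of length $Q$, and sum each piece over $\RN(n)\asymp X$ against the characters of $\BC^\times$ of size up to $T$. The second moment over these characters is essentially bounded by each of
\[
T^4+QT^2,\qquad XT^4/Q;
\]
see Proposition \ref{prop: main}. The first bound comes from Weil's estimate. The second comes from the Kuznetsov formula and a mean Lindel\"of bound for symmetric squares. This pairing goes back to Iwaniec \cite{Iwa} and Luo and Sarnak \cite{LS}, and was used in square mean on the modular surface in \cite{BBHM}, where it does not give the expected exponent. Our point is that once the non-spherical spectrum is brought in, the two bounds balance at $X^{1/2}T^3$ for \emph{every} $T\leqslant X^{1/2}$. This matches exactly the decay $T^{-3}$ of the squared Fourier transform of a disc.

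For Theorem \ref{thm: arcs}, Weil's estimate loses a factor $x^\ve$ only when $Q$ is close to $X$. There we gain a power by using the second bound on thin families of characters, together with subconvexity. The required mean value estimate is proved by the double Poisson method of \cite{KY,Qi,LQ}, in a range where only the zero frequency survives.

\subsection*{Notation}
The symbols $\ll$, $O$, $\asymp$ have their usual meaning. Implied constants may depend on $F$, on a small $\ve>0$ and on a large $A>0$, and the last two may change from line to line. A quantity is \emph{negligible} if it is $O(X^{-A})$ for every $A$.

\section{Preliminaries}

\subsection{Basic Notation}
Let $d_F$ be the discriminant of $F$, and put $\delta_F=\sqrt{d_F}$, $\sigma_F=2\pi/|\delta_F|$ and $w_F=|\SO^\times|$. Write $\RN(z)=|z|^2$, $e(x)=e^{2\pi ix}$, $e[z]=e(z+\bar z)$ and $e_F[z]=e[z/\delta_F]$. Normalize $\nd z$ so that $\BC/\SO$ has volume one, and let
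\[
\nd^\times z=\frac{\nd z}{\RN(z)},\qquad\widehat f(u)=\int_\BC f(z)e_F[-uz]\,\nd z .
\]
A sum over $(q)$ runs over the non-zero ideals. We use Weil's bound in the form
\begin{equation}\label{2eq: Weil}
S(m,n;c)=\sum_{\alpha\in(\SO/c)^\times}e_F\Big[\frac{m\alpha+n\alpha^{-1}}c\Big]\ll\RN((m,n,c))^{1/2}\RN(c)^{1/2+\ve}.
\end{equation}

The even characters of $\BC^\times$ are $\chi(z)=|z|^{2i\nu}(z/|z|)^{2p}$, with $(\nu,p)\in\CA=\BR\times\BZ$. Through $z\mapsto\log(z^2)$ they are also the characters of the cylinder. We identify $\chi$ with $(\nu,p)$ and set
\[
|\chi|=\sqrt{\nu^2+p^2},\qquad\CA(T_1,T_2)=\{\chi:|\nu|\leqslant T_1,\ |p|\leqslant T_2\}.
\]

A function on $\BR_+$, $\BR_+^2$ or $\BC^\times$ is called \emph{inert} if it is supported in a fixed compact set and each of its derivatives is $O(1)$. Each estimate below involves only finitely many derivatives. Hence the variables of an inert function can be separated by Mellin inversion at no cost.

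\subsection{Zagier $L$-Functions}
For $n\in\SO$ with $|n|>2$, define $a_n$ by $a_n+1/a_n=n$ and $|a_n|>1$. Let $m(n)$ be the number of prime geodesics of trace $\pm n$. Put
\[
\rho_q(n)=\#\{\alpha\,(\mathrm{mod}\,q):\alpha^2-n\alpha+1\equiv0\},\qquad\lambda_q(n)=\sum_{(d)\mid(q)}\mu(d)\rho_{q/d}(n),
\]
\[
L(s,n)=\zeta_F(2s)\sum_{(q)}\frac{\lambda_q(n)}{\RN(q)^s}.
\]
The next lemma is essentially known \cite{Sar,BBCL,CWZ}. A proof is given in Appendix \ref{app: Zagier}.

\begin{lem}\label{lem: Zagier}
Let $|n|>2$.
\begin{itemize}
\item[(1)] $(|n^2-4|/\sigma_F)^s\,\Gamma(s)L(s,n)$ is entire and invariant under $s\mapsto1-s$.
\item[(2)] $L(s,n)\ll|s|^A\RN(n)^{1/3+\ve}$ for $\mathrm{Re}(s)\geqslant1/2$ and some fixed $A$. Moreover $0\leqslant L(1,n)\ll\RN(n)^\ve$ and $\sum_{(q)}|\lambda_q(n)|\RN(q)^{-1-\ve}\ll\RN(n)^\ve$.
\item[(3)] There is a constant $\kappa_F>0$ such that
\[
\sum_{4<\RN(n)\leqslant X}\Big|\frac{m(n)}2-\kappa_F\frac{\RN(a_n)}{\log\RN(a_n)}L(1,n)\Big|\ll X^{1+\ve}.
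\]
\end{itemize}
\end{lem}

\subsection{Approximate Functional Equation}
Define
\[
V(y)=\frac1{2\pi i}\int_{(1)}\zeta_F(2+2s)\Gamma(1+s)(\sigma_Fy)^{-s}\Big(\frac1s+\frac1{s+1}\Big)\nd s.
\]
The last factor vanishes at $s=-1/2$, so $s=0$ is the only pole with $\mathrm{Re}(s)>-1$. By shifting the contour, for $j\geqslant0$,
\begin{equation}\label{2eq: V}
\Big(y\frac{\nd}{\nd y}\Big)^jV(y)\ll y^{-A},\qquad\Big(y\frac{\nd}{\nd y}\Big)^j(V(y)-\zeta_F(2))\ll y^{1/2}.
\end{equation}
Let
\[
L_Y(n)=\sum_{(q)}\frac{\lambda_q(n)}{\RN(q)}V\Big(\frac{\RN(q)}Y\Big).
\]
Define $L_Y^\circ(n)$ in the same way with $\lambda_q^\circ(n)=\lambda_q(n)-\mu(q)/\RN(q)$ in place of $\lambda_q(n)$. Moving the contour to $\mathrm{Re}(s)=-1/2$ and to $\mathrm{Re}(s)=-1+\ve$ respectively, we obtain
\begin{equation}\label{2eq: tail}
L(1,n)-L_Y(n)\ll\RN(n)^{1/3+\ve}Y^{-1/2},
\end{equation}
\begin{equation}\label{2eq: mean}
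L_Y(n)-L_Y^\circ(n)=\sum_{(q)}\frac{\mu(q)}{\RN(q)^2}V\Big(\frac{\RN(q)}Y\Big)=1+O(Y^{-1+\ve}).
\end{equation}
The functional equation gives $L(1,n)=L_{|n^2-4|}(n)$. Since $|n^2-4|=\RN(n)+O(1)$, it follows that
\begin{equation}\label{2eq: AFE}
L(1,n)=1+L^\circ_{\RN(n)}(n)+O(\RN(n)^{-1+\ve}).
\end{equation}

\subsection{Poisson Summation}
By orthogonality,
\[
\rho_q(n)=\frac1{\RN(q)}\sum_{k\,(\mathrm{mod}\,q)}S(k,k;q)e_F[-kn/q].
\]
Selberg's identity $S(k,l;q)=\sum_{(d)\mid(k,l,q)}\RN(d)S(kl/d^2,1;q/d)$ holds over $\SO$, as one sees by taking the Fourier transform of both sides in $k$. By M\"obius inversion, $\lambda_q(n)$ therefore has the same expansion with $S(k^2,1;q)$ in place of $S(k,k;q)$; compare \cite[Lemma 2.3]{SY}. Hence, for $f\in C_c^\infty(\BC)$,
\begin{equation}\label{2eq: Poisson}
\sum_{n\in\SO}\lambda_q(n)f(n)=\frac1{\RN(q)}\sum_{k\in\SO}S(k^2,1;q)\widehat f(k/q).
\end{equation}
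As $S(0,1;q)=\mu(q)$, replacing $\lambda_q$ by $\lambda_q^\circ$ deletes the terms with $q\mid k$.

\subsection{The Kuznetsov Formula}
We use both directions of the formula for $\varGamma\backslash\mathrm{PSL}_2(\BC)$. It is due to Bruggeman and Motohashi \cite{BM} for $\BQ(i)$ and to Lokvenec-Guleska \cite[Chapters 11, 12]{LG} in general.

Let $\int\cdots\nd\pi$ denote the sum over the cuspidal spectrum plus the integral over the Eisenstein spectrum. Each $\pi$ has normalized Fourier coefficients $c_\pi(m)$ and a parameter $\psi_\pi=(\nu,p)$, defined up to sign. We have $\psi_\pi\in\CA$ apart from at most finitely many \emph{exceptional} $\pi$. For these, $p=0$ and $\nu$ is imaginary with $|\nu|\leqslant7/32$, by \cite{BB}. For $\psi=(\nu,p)$, the Bessel kernel is
\[
\BJ_\psi(z)=\frac{J_{-i\nu-p}(4\pi z)J_{-i\nu+p}(4\pi\bar z)-J_{i\nu+p}(4\pi z)J_{i\nu-p}(4\pi\bar z)}{\sin(\pi i\nu)} .
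\]
Below, $C_1,\dots,C_4$ are constants depending only on $F$.

Let $h(\nu,p)=h(-\nu,-p)$ be entire in $\nu$ and of rapid decay in horizontal strips. Then, for $k_1,k_2\ne0$,
\begin{equation}\label{2eq: Kuz1}
\int h(\psi_\pi)c_\pi(k_1^2)\overline{c_\pi(k_2^2)}\,\nd\pi=C_1\delta_{(k_1),(k_2)}\CH+C_2\sum_{c\ne0}\frac{S(k_1^2,k_2^2;c)}{\RN(c)}\CH\Big(\frac{k_1k_2}{\delta_Fc}\Big),
\end{equation}
where $\CH=\int_\CA h(\psi)|\psi|^2\nd\psi$ and $\CH(z)=\int_\CA h(\psi)\BJ_\psi(z)|\psi|^2\nd\psi$. In the other direction, for even $\Phi\in C_c^\infty(\BC^\times)$ and $k\ne0$,
\begin{equation}\label{2eq: Kuz2}
\sum_{c\ne0}\frac{S(k^2,1;c)}{\RN(c)}\Phi\Big(\frac kc\Big)=C_3\int c_\pi(k^2)\overline{c_\pi(1)}\,\check\Phi(\psi_\pi)\,\nd\pi,
\end{equation}
where $\check\Phi(\psi)=\int\Phi(z)\BJ_\psi(z/\delta_F)\,\nd^\times z$.

By \cite[Theorem 12.1]{BM}, $\BJ_\psi(z)$ is a constant multiple of the Fourier transform of $e[2z\cosh\omega]$ in $\omega\in\BC/2\pi i\BZ$. Note that $|\psi|^2\psi(e^\omega)=-\partial_\omega\partial_{\bar\omega}\psi(e^\omega)$. So for the Gaussians $h$ used below, partial integration gives (compare \cite{Qi})
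\begin{equation}\label{2eq: H}
\CH(z)=C_4|z|^2\iint_{\BC/2\pi i\BZ}g(\omega)|\sinh\omega|^2e[2z\cosh\omega]\,\nd\omega,
\end{equation}
with $g(\omega)=\int_\CA h(\psi)\psi(e^\omega)\nd\psi$.

Take $k_1=k_2=1$ and $h=\sum_\pm\exp(-(\nu\pm\nu_0)^2-(p\pm p_0)^2)$. Then $\CH(z)\ll|z|^2$ uniformly in $\chi=(\nu_0,p_0)$. The $c$-sum and the exceptional terms in \eqref{2eq: Kuz1} are $O(1)$, so
\begin{equation}\label{2eq: Weyl}
\int_{|\psi_\pi\chi^{-1}|\leqslant1}|c_\pi(1)|^2\nd\pi\ll1+|\chi|^2 .
\end{equation}

\subsection{The Fourier Transform of a Sector}
For an arc $J$, put
\[
\varSigma(R_1,R_2;J)=\{z:R_1<|z|\leqslant R_2,\ \arg(z^2)\in J\}.
\]
Write $e_F[uz]=e(\langle\xi,z\rangle)$, where $\langle\,,\rangle$ is the Euclidean inner product and $\bar\xi=2u/\delta_F$.

\begin{lem}\label{lem: sector}
Let $\varSigma=\varSigma(R_1,R_2;J)$, with $R_1,R_2\asymp R_0$ and $R_1|\xi|\geqslant1$. Then
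\[
\widehat{1}_\varSigma(u)=1_J(\arg(\xi^2))\sum_{j=1,2}\sum_\pm c_j^\pm\frac{R_j^{1/2}e(\pm R_j|\xi|)}{|\xi|^{3/2}}+O\bigg(\sum_v\frac{R_0}{|\xi|(1+R_0|\langle\xi,v\rangle|)}\bigg).
\]
Here the $c_j^\pm$ are constants, and $v$ runs over four unit vectors that depend only on $J$.
\end{lem}

\begin{proof}
Let the $v$ be parallel and normal to the two lines that bound $\varSigma$, and apply the divergence theorem. A straight edge of direction $v$ contributes $O(|\xi|^{-1}\min\{R_0,|\langle\xi,v\rangle|^{-1}\})$. A circular edge of radius $R$ contributes a constant multiple of
\[
\frac R{|\xi|}\int_\alpha^\beta\cos\theta\,e(-t\cos\theta)\,\nd\theta,\qquad t=R|\xi|,
\]
where angles are measured from $\xi$. Away from $\pi\BZ$ the integral is $O(1/t)$. Near $\theta=0$, substitute $y=\sin(\theta/2)$. The amplitude may be replaced by its value at $y=0$ with an error $O(1/t)$. What remains is a Fresnel integral, whose tail beyond $y$ is $O(\min\{t^{-1/2},1/(t|y|)\})$. The same applies near $\theta=\pi$. So the integral equals the usual terms of size $t^{-1/2}$ from the stationary points in $[\alpha,\beta]$, up to $O((1+t|\sin\alpha|)^{-1}+(1+t|\sin\beta|)^{-1})$.
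\end{proof}

\section{Initial Reductions}

The upper bounds in our theorems will follow from two statements about $L(1,n)$.

\begin{prop}\label{prop: sectors}
Let $X=R_0^2$ be large. There is a function $\CM\geqslant0$ with
\begin{equation}\label{3eq: M}
\frac1{R_0}\int_{R_0}^{4R_0}\CM(R)^2\nd R\ll X^{21/22+\ve}
\end{equation}
such that, for every $\varSigma=\varSigma(R_1,R_2;J)$ with $R_0\leqslant R_1\leqslant R_2\leqslant4R_0$,
\[
\sum_{a_n\in\varSigma}L(1,n)-\int_\varSigma\nd z\ll R_0+\CM(R_1)+\CM(R_2).
\]
\end{prop}

\begin{prop}\label{prop: square}
For an inert function $w$ on $\BR_+$, let
\[
G(\chi)=\sum_nL(1,n)\chi(n)w(\RN(n)/X)-\int\chi(z)w(\RN(z)/X)\,\nd z .
\]
Then, for all $T\geqslant1$,
\[
\int_{\CA(T,T)}|G(\chi)|^2\nd\chi\ll X^{1/2+\ve}T^2\min\{T,X^{1/2}\}.
\]
\end{prop}

\subsection{Proof of Theorem \ref{thm: arcs}}
A geodesic with real trace has holonomy $0$. If the trace $n$ is not real, then the holonomy $\theta$ satisfies
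\[
(|a|-|a|^{-1})|\sin(\theta/2)|=|\mathrm{Im}(n)|\geqslant\sqrt3/2 .
\]
Hence $\pi_\varGamma(x;J)=0$ for $J=(0,1/\sqrt x)$, which gives the lower bound.

Let $\CM_j$ be the function of Proposition \ref{prop: sectors} for $R_0=2^j$. By \eqref{3eq: M} we may choose $r_j\in[2^j,2^{j+1}]$ with $\CM_{j-1}(r_j)+\CM_j(r_j)\ll2^j$. Cutting at these radii, we find for $2^{j+1}\leqslant R<2^{j+2}$ that
\[
\varDelta(R):=\sup_J\bigg|\sum_{a_n\in\varSigma(2,R;J)}L(1,n)-\int_{\varSigma(2,R;J)}\nd z\bigg|\ll R+\CM_j(R).
\]
In particular, $\int_2^R\varDelta(r)\nd r\ll R^2$. There is a constant $\kappa$ such that, for measurable sets $B$ on the cylinder,
\begin{equation}\label{3eq: kappa}
\kappa_F\int_{\log(z^2)\in B}\frac{\RN(z)}{\log\RN(z)}\nd z=\kappa\iint_B\frac{e^{2\ell}\,\nd\ell\,\nd\theta}{2\pi\ell}.
\end{equation}
Lemma \ref{lem: Zagier} (3) and partial summation now give, with $R=\sqrt x$,
\[
\pi_\varGamma(x;J)=\kappa\frac{|J|}{2\pi}\mathrm{li}(x^2)+O\Big(\frac x{\log x}\big(R+\CM_j(R)\big)\Big).
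\]
By \eqref{3eq: M}, the $x\leqslant X$ with $\CM_j(R)>R$ form a set of measure $O(X^{21/22+\ve})$. Finally, comparison with \eqref{1eq: PGT} shows that $\kappa=1$.

\subsection{Proof of Theorem \ref{thm: discs}}
The lower bound is proved in Appendix \ref{app: lower}. For the upper bound, choose an inert $w$ with $w(y)=y\log X/\log(yX)$ on $[e^{-2},e^3]$, and put
\[
E^*(\tau,r)=\sum_{\log(n^2)\in D(\tau,r)}L(1,n)w\Big(\frac{\RN(n)}X\Big)-\int_{\log(z^2)\in D(\tau,r)}w\Big(\frac{\RN(z)}X\Big)\nd z .
\]
We have $\log(a_n^2)=\log(n^2)+O(1/X)$ and $L(1,n)\geqslant0$. By Lemma \ref{lem: Zagier} (3) and \eqref{3eq: kappa}, for a suitable constant $C$,
\[
E_\varGamma(\tau,r)\ll X\sum_\pm|E^*(\tau,r\pm C/X)|+X^{1+\ve}.
\]
The last term is admissible since $r\geqslant X^{-1/2}$. The function $E^*(\cdot\,,r)$ is a convolution, and the Fourier transform of the disc is $O(r^{1/2}(1+|\chi|)^{-3/2})$. By Plancherel and Proposition \ref{prop: square},
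\[
\iint E^*(\tau,r)^2\nd\tau\ll r\int_\CA\frac{|G(\chi)|^2}{(1+|\chi|)^3}\nd\chi\ll rX^{1/2+\ve}.
\]
The same holds with $r\pm C/X$ in place of $r$, and \eqref{1eq: upper} follows.

\subsection{Further Reductions}
Both propositions will be deduced in \S\ref{sec: final} from the following estimates for a dyadic piece of \eqref{2eq: AFE}.

\begin{prop}\label{prop: main}
Let $1\ll Q\leqslant X^{1+\ve}$ and $1\leqslant T\leqslant X^{1/2-\ve}$. For an inert function $v$ on $\BR_+^2$, define
\[
G_Q(\chi)=\sum_n\chi(n)\sum_{(q)}\frac{\lambda_q^\circ(n)}{\RN(q)}v\Big(\frac{\RN(n)}X,\frac{\RN(q)}Q\Big).
\]
Then
\begin{equation}\label{3eq: W}
\int_{\CA(T,T)}|G_Q(\chi)|^2\nd\chi\ll X^\ve(T^4+QT^2).
\end{equation}
If $\max\{T_1,T_2\}=T$ and $\min\{T_1,T_2\}\geqslant T^{2/3}$, then
\begin{equation}\label{3eq: S}
\int_{\CA(T_1,T_2)}|G_Q(\chi)|^2\nd\chi\ll X^\ve\Big(\frac XQT_1T_2T^2+X^{7/16}\Big).
\end{equation}
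\end{prop}

\section{Application of Weil's Bound}\label{sec: Weil}

We prove \eqref{3eq: W}. Apply \eqref{2eq: Poisson} to the $n$-sum in $G_Q(\chi)$. For $\chi\in\CA(T,T)$, the Fourier transform at $k/q$ is $O(X(1+|k/q|\sqrt X/T)^{-A})$. Thus we may assume
\begin{equation}\label{4eq: K}
0<\RN(k)\leqslant K_0=QT^2X^{\ve-1}.
\end{equation}
The condition $q\nmid k$ is then automatic, because $K_0\leqslant QX^{-\ve}$. Up to a negligible error, $G_Q(\chi)=\int\chi(z)f(z)\nd z$, where
\[
f(z)=\sum_{(q)}\ \sum_{0<\RN(k)\leqslant K_0}\frac{S(k^2,1;q)}{\RN(q)^2}v\Big(\frac{\RN(z)}X,\frac{\RN(q)}Q\Big)e_F\Big[-\frac{kz}q\Big].
\]
By Plancherel on $\BC^\times$, it suffices to estimate $X\int|f(z)|^2\nd z$.

Open the square. The $z$-integral is $O(X)$, and it is negligible unless $\RN(kq'-k'q)\leqslant Q^2X^{\ve-1}$. There are $O(K_0Q)$ choices of $(k,q')$. By the divisor bound, each leaves $O(X^\ve(1+Q^2/X))$ choices of $(k',q)$. So \eqref{2eq: Weil} yields
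\[
X\int|f(z)|^2\nd z\ll\frac{X^{2+\ve}}{Q^3}K_0Q\Big(1+\frac{Q^2}X\Big)\ll X^\ve\Big(\frac{XT^2}Q+QT^2\Big).
\]
Since $f=0$ unless $K_0\geqslant1$, we may replace $X/Q$ by $T^2X^\ve$. This proves \eqref{3eq: W}.

\section{Application of Double Poisson}

For an inert function $w$ on $\BC^\times$, put $A_K(\pi)=\sum_kw(k/\sqrt K)c_\pi(k^2)$. We need the following bound of mean Lindel\"of type.

\begin{lem}\label{lem: mean value}
Let $T=\max\{T_1,T_2\}$ be large, $M=\min\{T_1,T_2\}\geqslant T^{2/3}$, and $1\ll K\leqslant T^2$. Then
\[
\int_{\psi_\pi\in\CA(T_1,T_2)}|A_K(\pi)|^2\nd\pi\ll KMT^{3+\ve}.
\]
\end{lem}

\begin{proof}
Apply \eqref{2eq: Kuz1} with $h=\exp(-\nu^2/T_1^2-p^2/T_2^2)$, which is positive on the whole spectrum. The diagonal contributes $O(KMT^3)$. We compute $g$ by Poisson summation in $p$ and unfold \eqref{2eq: H}. This shows that $\CH(z)$ is a constant multiple of
\[
MT|z|^2\sum_\pm\iint_\BC\exp\big(-T_1^2\,\mathrm{Re}(\omega)^2-T_2^2\,\mathrm{Im}(\omega)^2\big)|\sinh\omega|^2e[\pm2z\cosh\omega]\,\nd\omega .
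\]
In particular, $\CH(z)\ll|z|^2/M^2$. By \eqref{2eq: Weil}, the moduli with $\RN(c)>KT^{-\ve}$ contribute at most
\[
\frac{K^2}{M^2}\sum_{\RN(k_1),\RN(k_2)\ll K}\RN((k_1,k_2))\sum_{\RN(c)>KT^{-\ve}}\frac{\RN(c)^\ve}{\RN(c)^{3/2}}\ll\frac{K^{7/2}T^\ve}{M^2}\ll KMT^{3+\ve},
\]
since $K\leqslant T^2\leqslant M^3$.

Now let $\RN(c)\leqslant KT^{-\ve}$. The two signs are interchanged by $c\mapsto-c$, so we take the plus sign. We may restrict to $|\omega|\leqslant T^\ve/M$. The sum over $k_1,k_2$ has the periodic factor $S(k_1^2,k_2^2;c)e_F[2k_1k_2/c]$ and the smooth factor
\[
w_1\Big(\frac{k_1}{\sqrt K}\Big)\overline{w}_1\Big(\frac{k_2}{\sqrt K}\Big)e_F\Big[\frac{2k_1k_2(\cosh\omega-1)}c\Big],\qquad w_1(z)=\RN(z)w(z).
\]
Each differentiation of the smooth factor gains
\[
K^{-1/2}+K^{1/2}|\omega|^2/|c|\ll T^{-\ve/2}/|c| .
\]
Hence, after Poisson summation modulo $c$ in both variables, the non-zero frequencies contribute $O(T^{-A})$. At the zero frequency the integral is $O(K^2(1+K|\omega|^2/|c|)^{-A})$, and the complete sum is
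\[
\sum_{\alpha_1,\alpha_2\,(\mathrm{mod}\,c)}\ \sum_{\beta\in(\SO/c)^\times}e_F\Big[\frac{\beta(\alpha_1+\beta^{-1}\alpha_2)^2}c\Big]=\RN(c)\sum_{\alpha\,(\mathrm{mod}\,c)}S(\alpha^2,0;c).
\]
We evaluate the Ramanujan sums at prime powers. The result is $\RN(c)^{3/2}\varphi(c)$ if $(c)$ is a square and $0$ otherwise, as in \cite[Lemma 5.1]{LQ}. So these moduli contribute at most
\[
MT\sum_{\substack{(c)\text{ square}\\\RN(c)\leqslant K}}\frac{K^4}{\RN(c)^{3/2}}\iint_\BC\frac{|\omega|^2\,\nd\omega}{(1+K|\omega|^2/|c|)^A}\ll K^2MT\sum_{\substack{(c)\text{ square}\\\RN(c)\leqslant K}}\frac1{\RN(c)^{1/2}},
\]
which is $O(KMT^{3+\ve})$.
\end{proof}

\section{Analysis for the Bessel Transform}

Let $w_1,w_2$ be inert functions on $\BR_+$. For $\chi\in\CA$ put
\[
f_\chi(z)=\chi(z)w_1(\RN(z)/X),\qquad\Phi_\chi(z)=\widehat f_\chi(z)w_2(|z|/Z).
\]

\begin{lem}\label{lem: Bessel}
Let $X^{-1}\leqslant Z\leqslant X^{-\ve}$. For $\psi\in\CA$ we have
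\[
\check\Phi_\chi(\psi)\ll\frac{X^{1/2+\ve}}{Z(1+|\psi|)}\sum_\pm(1+|\chi\psi^{\pm1}|)^{-A}+\big(X(1+|\psi|)\big)^{-A}.
\]
For exceptional $\psi$ we have $\check\Phi_\chi(\psi)\ll X^{1/2+\ve}Z^{-1-7/16}(1+|\chi|)^{-A}$.
\end{lem}

\subsection{Proof of Lemma \ref{lem: Bessel}}
For $\psi\in\CA$, Tate's local functional equation gives
\[
\bigg|\int\widehat f_\chi(z)\psi(z)|z|\nd^\times z\bigg|=\bigg|\int f_\chi(z)\psi^{-1}(z)|z|\nd^\times z\bigg|\ll\frac{X^{1/2}}{(1+|\chi\psi^{-1}|)^{A}}.
\]
By Mellin inversion, for every even inert function $w$ on $\BC^\times$,
\begin{equation}\label{6eq: Tate}
\int\widehat f_\chi(z)\psi(z)w(z/Z)\,\nd^\times z\ll\frac{X^{1/2}}Z(1+|\chi\psi^{-1}|)^{-A}.
\end{equation}
If $\psi$ is bounded, then the power series of the Bessel functions show that $\BJ_\psi(Zz/\delta_F)w_2(|z|)$ is $Z^{-2|\mathrm{Im}(\nu)|-\ve}$ times an inert function. So \eqref{6eq: Tate} settles this case, including the exceptional $\psi$.

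Now fix a large integer $N$ and suppose that $|\psi|>10N$. We may assume $p\geqslant0$. Up to sign, the second half of $\BJ_\psi(z)$ equals
\begin{equation}\label{6eq: series}
\frac{\Gamma(p-i\nu)\,\psi(2\pi z)}{\pi\Gamma(1+p+i\nu)}\sum_{j,j'\geqslant0}\frac{(-4\pi^2)^{j+j'}z^{2j}\bar z^{2j'}}{j!\,j'!\,(1+i\nu+p)_j(1+i\nu-p)_{j'}} .
\end{equation}
The first half is obtained by $(\nu,z)\mapsto(-\nu,\bar z)$. The gamma quotient has modulus $1/|\psi|$. The first $N$ factors of each Pochhammer symbol have modulus at least $|\psi|/2$. Thus the terms with $j+j'\leqslant N$ are covered by \eqref{6eq: Tate}.

If $|\nu|\geqslant1/4$, then every Pochhammer factor has modulus at least $1/4$, so the other terms sum to $O((Z/|\psi|)^N)$. The same bound holds on the complex circle $|\nu|=1/4$. The total remainder of the two halves is holomorphic inside this circle, so by the maximum principle the bound also holds for $|\nu|<1/4$. Since $\widehat f_\chi\ll X$ and $Z\leqslant X^{-\ve}$, the lemma follows on taking $N$ large.

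\subsection{Proof of Proposition \ref{prop: main}}
It remains to prove \eqref{3eq: S}. We may assume that $v(y_1,y_2)=w_1(y_1)w_0(y_2)$. As in \S\ref{sec: Weil}, up to a negligible error,
\[
G_Q(\chi)=\frac1{w_F}\sum_{k\ne0}\sum_{q\ne0}\frac{S(k^2,1;q)}{\RN(q)^2}w_0\Big(\frac{\RN(q)}Q\Big)\widehat f_\chi\Big(\frac kq\Big).
\]
Localize smoothly to $\RN(k)\asymp K$, where $K\ll K_0\leqslant T^2X^{2\ve}$ by \eqref{4eq: K}. Put $Z=\sqrt{K/Q}$ and insert a redundant factor $w_2(|k/q|/Z)$. Write $\RN(q)=\RN(k)/\RN(k/q)$ and apply Mellin inversion to $w_0(y)/y$. By \eqref{2eq: Kuz2}, we are left with expressions of the form
\[
I(\chi)=\frac1Q\int A_K(\pi)\overline{c_\pi(1)}\,\check\Phi_\chi(\psi_\pi)\,\nd\pi .
\]

Let $I'(\chi)$ be the part from the non-exceptional spectrum. By Lemma \ref{lem: Bessel}, Cauchy--Schwarz and \eqref{2eq: Weyl},
\[
|I'(\chi)|^2\ll\frac{X^{1+\ve}}{QK}\int|A_K(\pi)|^2\sum_\pm(1+|\chi\psi_\pi^{\pm1}|)^{-A}\nd\pi+X^{-A}.
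\]
Integrate over $\CA(T_1,T_2)$. By Lemma \ref{lem: mean value}, the $\psi_\pi$ outside $\CA(T_1X^\ve,T_2X^\ve)$ contribute negligibly, and the others contribute $O(X^{1+\ve}T_1T_2T^2/Q)$.

The finitely many exceptional $\pi$ satisfy $A_K(\pi)\ll K^{O(1)}$. By Lemma \ref{lem: Bessel}, their contribution is negligible unless $|\chi|\leqslant X^\ve$. For such $\chi$ we run the whole argument with $T=X^\ve$. Then \eqref{4eq: K} forces $K\ll X^{O(\ve)}$ and $Q=X^{1+O(\ve)}$. So the exceptional part of $I(\chi)$ is
\[
\ll X^{1/2+\ve}Q^{-1}Z^{-1-7/16}\ll X^{7/32+\ve}.
\]
This completes the proof of \eqref{3eq: S}.

\section{Proof of Propositions \ref{prop: sectors} and \ref{prop: square}}\label{sec: final}

\subsection{Proof of Proposition \ref{prop: square}}
The distinct points $\log(n^2)$ with $\RN(n)\asymp X$ are $\gg X^{-1/2}$ apart. The classical large sieve, together with Plancherel for the integral in $G(\chi)$, therefore gives the bound $O((T^2+X)X^{1+\ve})$. This suffices for $T>X^{1/2-\ve}$.

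For smaller $T$ we insert \eqref{2eq: AFE}. By Poisson summation, the constant $1$ cancels the integral in $G(\chi)$ up to a negligible error. A smooth dyadic partition in $q$ and \eqref{2eq: V} give $G(\chi)=\sum_QG_Q(\chi)+O(X^\ve)$, with $Q\leqslant X^{1+\ve}$. Use \eqref{3eq: W} when $Q\leqslant X^{1/2}T$, and \eqref{3eq: S} with $T_1=T_2=T$ otherwise. In both cases the bound is $O(X^{1/2+\ve}T^3)$.

\subsection{Smoothing and Splitting}
We turn to Proposition \ref{prop: sectors}. Fix a smooth $\phi\geqslant0$ of mass one, supported in the unit disc. Let $\varSigma^+$ and $\varSigma^-$ be obtained by enlarging and shrinking $\varSigma$, with each radius moved by $2$ and each end of $J$ by $10/R_0$. (The new arc may be the full circle, and $\varSigma^-$ may be empty.) As $|a_n-n|<1$,
\[
(1_{\varSigma^-}*\phi)(n)\leqslant1_\varSigma(a_n)\leqslant(1_{\varSigma^+}*\phi)(n).
\]
The volumes of the three sets differ by $O(R_0)$, and $L(1,n)\geqslant0$. So it suffices to estimate
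\[
\sum_nL(1,n)f(n)-\int f(z)\nd z,\qquad f=1_{\varSigma^\pm}*\phi .
\]
We split
\[
L(1,n)=L_Y(n)+B(n),\qquad Y=X^{21/22}.
\]

\subsection{Contribution from Large Moduli}
We claim that $\sum B(n)f(n)\ll R_0$. Put $T=X^{5/14}$ and fix an inert $w$ that equals $1$ on $[1/2,20]$.

On the cylinder, $\varSigma^\pm$ is a box. Convolve its indicator function with a Schwartz approximate identity at scale $1/T$ whose Fourier transform is supported in $\CA(T,T)$. Then multiply by $w(\RN(z)/X)$, and call the result $f_T$. For $j\geqslant1$ there are $O(jX/T)$ points $\log(n^2)$ with $\RN(n)\asymp X$ within distance $j/T$ of the boundary of the box. Hence $\sum|f(n)-f_T(n)|\ll X/T$. By \eqref{2eq: tail},
\[
\sum_nB(n)(f(n)-f_T(n))\ll\frac{X^{4/3+\ve}}{TY^{1/2}}=X^{10/21+\ve}(X/Y)^{1/2}.
\]

By \eqref{2eq: mean} and \eqref{2eq: AFE}, we may replace $B(n)$ in $\sum B(n)f_T(n)$ by $L^\circ_{\RN(n)}(n)-L^\circ_Y(n)$, at a cost $O(X^{1+\ve}/Y)$. By \eqref{2eq: V}, the weight $V(\RN(q)/\RN(n))-V(\RN(q)/Y)$, localized to $\RN(n)\asymp X$ and $\RN(q)\asymp Q$, is $\min\{1,(Q/Y)^{1/2}\}$ times an inert function. Fourier inversion on the cylinder therefore bounds the sum by
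\[
\sum_{Q\leqslant X^{1+\ve}}\min\{1,(Q/Y)^{1/2}\}\int_{\CA(T,T)}\frac{|G_Q(\chi)|\,\nd\chi}{(1+|\nu|)(1+|p|)},
\]
with $Q$ dyadic.

Consider the range $1+|\nu|\asymp U_1$, $1+|p|\asymp U_2$, and let $U=\max\{U_1,U_2\}$. Apply Cauchy--Schwarz and \eqref{3eq: S} with $T_j\asymp\max\{U_j,U^{2/3}\}$. Since $T_1T_2\ll U_1U_2U^{2/3}$, this part of the integral is
\[
\ll X^\ve\big((X/Q)^{1/2}T^{4/3}+X^{7/32}\big).
\]
Altogether,
\[
\sum_nB(n)f(n)\ll X^{10/21+\ve}(X/Y)^{1/2}=X^{461/924+\ve}\ll R_0 .
\]

\subsection{Contribution from Small Moduli}
By \eqref{2eq: Poisson} and \eqref{2eq: mean},
\[
\sum_nL_Y(n)f(n)-\int f(z)\nd z=\sum_{(q)}\sum_{k\ne0}b(k,q)\widehat1_{\varSigma^\pm}(k/q)+O(X^{1+\ve}/Y),
\]
where
\[
b(k,q)=\frac{S(k^2,1;q)}{\RN(q)^2}V\Big(\frac{\RN(q)}Y\Big)\widehat\phi\Big(\frac kq\Big)\ll\RN(q)^{-3/2+\ve}(1+|k/q|)^{-A}.
\]
We may truncate to $\RN(q)\leqslant YX^\ve$ and $|k/q|\leqslant X^\ve$. Then Lemma \ref{lem: sector} applies to every $u=k/q$.

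First consider its error term, on a dyadic range $\RN(k)\asymp K$, $\RN(q)\asymp Q$. Put $m=k\bar q$, so that $u=m/\RN(q)$. Each $m$ arises $O((KQ)^\ve)$ times. Also $|\langle\xi,v\rangle|\asymp d(m)/Q$, where $d(m)$ is the distance from $m$ to a certain line through the origin. There are $O(\sqrt{KQ}(W+1))$ values of $m$ with $d(m)\leqslant W$. Hence
\[
\sum_m\frac1{1+R_0d(m)/Q}\ll\sqrt{KQ}\Big(1+\frac{Q\log X}{R_0}\Big).
\]
As $|\xi|\asymp\sqrt{K/Q}$, the range contributes
\[
\ll(KQ)^\ve\big(R_0Q^{-1/2}+Q^{1/2}\log X\big)(1+K/Q)^{-A}.
\]
The sum over dyadic $K$ and $Q$ is $O(R_0+Y^{1/2}X^\ve)=O(R_0)$, uniformly in $J$.

The main terms in Lemma \ref{lem: sector} contribute $O(\CM(R_1)+\CM(R_2))$, if we define $\CM(R)=\CM^\flat(R-2)+\CM^\flat(R+2)$ and
\[
\CM^\flat(R)=R^{1/2}\sum_\pm\sup_J\bigg|\sum_{\arg(\xi^2)\in J}\frac{b(k,q)}{|\xi|^{3/2}}e(\pm R|\xi|)\bigg| .
\]

\subsection{Removal of the Supremum}
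It remains to verify \eqref{3eq: M}. At the cost of logarithms we may again restrict to $\RN(k)\asymp K$ and $\RN(q)\asymp Q$.

Order the pairs $(k,q)$ by $\arg(\xi^2)$. As in the Rademacher--Menshov inequality, the sum over any arc is a sum of $O(\log X)$ dyadic blocks, and each pair lies in $O(\log X)$ blocks. Majorize the $R$-integral for each block by a Fej\'er kernel, and then take absolute values. This bounds the left side of \eqref{3eq: M} by
\[
X^\ve R_0\,Q^{-3}(Q/K)^{3/2}\,\#\big\{(k,q,k',q'):\big||k/q|-|k'/q'|\big|\ll1/R_0\big\}.
\]
The condition implies $\RN(kq')-\RN(k'q)\ll K^{1/2}Q^{3/2}/R_0$. By the divisor bound, there are $O(X^\ve KQ(1+K^{1/2}Q^{3/2}/R_0))$ such quadruples. We arrive at
\[
X^\ve\big(R_0(KQ)^{-1/2}+Q\big)\ll YX^\ve,
\]
and Proposition \ref{prop: sectors} is proved.

\appendix

\section{Calculations for the Zagier $L$-Function}\label{app: Zagier}

We prove Lemma \ref{lem: Zagier}. Since $|n|>2$, the unit $a_n$ is not in $F$. Let $\chi_n$ be the quadratic Hecke character of $F(a_n)/F$.

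\subsection{The Euler Product}
Let $\varpi$ be a prime. If $\varpi\nmid n^2-4$, then $\rho_{\varpi^j}(n)=1+\chi_n(\varpi)$ for $j\geqslant1$ by Hensel's lemma. So $L(s,n)$ and $L(s,\chi_n)$ have the same factor at $\varpi$.

If $\varpi^l\,\|\,n^2-4$ with $l\geqslant1$, then completing the square gives $\rho_{\varpi^j}(n)\ll\RN(\varpi)^{\min\{j,l\}/2}$. So the factor at $\varpi$ is holomorphic for $\mathrm{Re}(s)>0$, and is $O(l+1)$ for $\mathrm{Re}(s)\geqslant1/2$.

Part (2) now follows from the classical bound for $L(1,\chi_n)$ and from Nelson's bound \cite{Nel}
\[
L(s,\chi_n)\ll|s|^A\RN(n^2-4)^{1/6+\ve},\qquad\mathrm{Re}(s)\geqslant1/2 .
\]

\subsection{Unfolding}
We follow Zagier \cite{Zag}. Let $y$ be the height on $\BH^3$ and let $\varGamma'_\infty\subset\varGamma$ be the group of translations. Put $E(w,s)=\sum_{\varGamma'_\infty\backslash\varGamma}y(\gamma w)^{2s}$ and $\Lambda_F(s)=\sigma_F^{-s}\Gamma(s)\zeta_F(s)$. Then $\Lambda_F(2s)E(w,s)$ is invariant under $s\mapsto1-s$, and it has a simple pole at $s=1$ with constant residue \cite{EGM}.

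The centralizer of a matrix $P$ of trace $n$ is $\langle P_0\rangle\times\mathcal E(P)$, where $P_0$ is primitive and $\mathcal E(P)$ is finite. Modulo conjugation by $\varGamma'_\infty$, there are $\rho_q(n)$ such matrices with lower left entry $q$. The axis of each is a semicircle of diameter $|n^2-4|^{1/2}/|q|$. Therefore, for $\mathrm{Re}(s)>1$,
\[
\sum_{\{P\}}\frac1{|\mathcal E(P)|}\int_{\langle P_0\rangle\backslash\mathrm{axis}(P)}E(w,s)=\frac{w_F\Gamma(s)^2}{2\Gamma(2s)}|n^2-4|^s\,\frac{\zeta_F(s)}{\zeta_F(2s)}L(s,n).
\]
Multiplying by $\Lambda_F(2s)/\Lambda_F(s)$ gives the functional equation. Together with holomorphy for $\mathrm{Re}(s)>0$, this proves (1).

Taking residues at $s=1$ gives
\[
\sum_{\{P\}}\frac{\log N(P_0)}{|\mathcal E(P)|}=2\kappa_F|n^2-4|L(1,n),
\]
where $N(P_0)$ is the norm of $P_0$. If $\mathcal E(P)\ne1$, then $F(a_n)$ is generated over $F$ by a root of unity. This leaves finitely many fields, each of unit rank one. So it happens for only $O(\log X)$ traces with $\RN(n)\leqslant X$, and each of them carries $O(X^{1+\ve})$ classes. The other non-primitive classes are proper powers, and by \eqref{1eq: PGT} there are $O(X^{1+\ve})$ of these. Since $|n^2-4|=\RN(a_n)+O(1)$, part (3) follows.

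\section{Supplement: The Lower Bound for the Variance}\label{app: lower}

We prove \eqref{1eq: lower}. As is customary in the theory of irregularities of distribution \cite{Bec}, we average over the radius.

Let $\delta=X^{-1/2-\ve}$ and $\nabla f(\tau)=f(\tau+i\delta)-2f(\tau)+f(\tau-i\delta)$. This operator annihilates the main term in $E_\varGamma(\tau,r')$. Let $W(\tau)\geqslant0$ be a fixed smooth function of $\mathrm{Re}(\tau)-\log X$, supported in $[0,1]$ and equal to $1$ on $[1/5,4/5]$. Fix a smooth $w\geqslant0$ of mass one supported in $[1,2]$. The left side of \eqref{1eq: lower} is at least a constant multiple of
\begin{equation}\label{Beq: sum}
\int w(t)\iint W(\tau)\,|\nabla E_\varGamma(\tau,rt)|^2\,\nd\tau\,\nd t=\sum_{n,n'}m(n)m(n')\,\nabla_1\nabla_2\mathcal K(\tau_n,\tau_{n'}).
\end{equation}
Here $n,n'$ are taken up to sign, $\tau_n=\log(a_n^2)$, and
\[
\mathcal K(\tau_1,\tau_2)=\iint W(\tau)\,\Omega\big(\max_j|\tau-\tau_j|/r\big)\nd\tau,\qquad\Omega(y)=\int_y^\infty w(t)\nd t .
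\]

The diagonal terms are non-negative. They are $\gg m(n)^2r\delta$ when $\mathrm{Re}(\tau_n)-\log X\in[1/3,2/3]$. By \eqref{1eq: PGT} and Cauchy--Schwarz, their sum is $\gg r\delta X^3/\log^2X$.

Now write $\tau_2-\tau_1=se^{i\theta}$ with $s\geqslant0$, and let $\tau_0$ be the midpoint. The kernel vanishes for $s\geqslant4r$. With $y=y_1+iy_2$,
\[
\mathcal K(\tau_1,\tau_2)=r^2\iint W(\tau_0+re^{i\theta}y)\,\Omega\Big(\sqrt{(|y_1|+s/2r)^2+y_2^2}\Big)\nd y_1\nd y_2 .
\]
Since $\Omega$ is constant near $0$, the integral is a smooth function of $(\theta,s/r)$ with bounded derivatives. At $s=0$ it does not depend on $\theta$. Hence
\[
\mathcal K=r^2\mathcal K_0+rs\,\mathcal K_1(\theta,s/r),
\]
where $\mathcal K_0$ depends only on $\mathrm{Re}(\tau_0)$ and $\mathcal K_1$ has bounded derivatives. The operator $\nabla_1\nabla_2$ is a fourth difference in $\mathrm{Im}(\tau_2-\tau_1)$, and it leaves $\mathrm{Re}(\tau_0)$ fixed. Therefore $\nabla_1\nabla_2\mathcal K\ll r\delta^4s^{-3}$ for $s\geqslant4\delta$.

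The points $\tau_n$ are $\gg X^{-1/2}$ apart, and $m(n)\ll X^{1+\ve}$. So the off-diagonal terms in \eqref{Beq: sum} contribute
\[
\ll X^{3+2\ve}r\delta^4X^{3/2}=r\delta X^{3-\ve}.
\]
The diagonal dominates, and \eqref{1eq: lower} follows.

\begin{thebibliography}{BBHM}

\bibitem[BB]{BB}
V.~Blomer and F.~Brumley.
\newblock On the Ramanujan conjecture over number fields.
\newblock {\em Ann. of Math. (2)}, 174(1):581--605, 2011.

\bibitem[BBCL]{BBCL}
A.~Balog, A.~Bir\'o, G.~Cherubini, and N.~Laaksonen.
\newblock Bykovskii-type theorem for the Picard manifold.
\newblock {\em Int. Math. Res. Not. IMRN}, (3):1893--1921, 2022.

\bibitem[BBHM]{BBHM}
A.~Balog, A.~Bir\'o, G.~Harcos, and P.~Maga.
\newblock The prime geodesic theorem in square mean.
\newblock {\em J. Number Theory}, 198:239--249, 2019.

\bibitem[BCC$^+$]{BCC}
O.~Balkanova, D.~Chatzakos, G.~Cherubini, D.~Frolenkov, and N.~Laaksonen.
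\newblock Prime geodesic theorem in the 3-dimensional hyperbolic space.
\newblock {\em Trans. Amer. Math. Soc.}, 372(8):5355--5374, 2019.

\bibitem[Bec]{Bec}
J.~Beck.
\newblock Irregularities of distribution. I.
\newblock {\em Acta Math.}, 159:1--49, 1987.

\bibitem[BM]{BM}
R.~W. Bruggeman and Y.~Motohashi.
\newblock Sum formula for Kloosterman sums and fourth moment of the Dedekind zeta-function over the Gaussian number field.
\newblock {\em Funct. Approx. Comment. Math.}, 31:23--92, 2003.

\bibitem[Byk]{Byk}
V.~A. Bykovski\u{\i}.
\newblock Density theorems and the mean value of arithmetic functions on short intervals.
\newblock {\em Zap. Nauchn. Sem. POMI}, 212:56--70, 1994.

\bibitem[CCL]{CCL}
D.~Chatzakos, G.~Cherubini, and N.~Laaksonen.
\newblock Second moment of the prime geodesic theorem for $\mathrm{PSL}(2,\mathbb Z[i])$.
\newblock arXiv:1812.11916.

\bibitem[CWZ]{CWZ}
G.~Cherubini, H.~Wu, and G.~Z\'abr\'adi.
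\newblock On Kuznetsov--Bykovskii's formula of counting prime geodesics.
\newblock {\em Math. Z.}, 300(1):881--928, 2022.

\bibitem[DM]{DM}
L.~Dever and D.~Mili\'cevi\'c.
\newblock Ambient prime geodesic theorems on hyperbolic 3-manifolds.
\newblock arXiv:2004.11774.

\bibitem[EGM]{EGM}
J.~Elstrodt, F.~Grunewald, and J.~Mennicke.
\newblock {\em Groups Acting on Hyperbolic Space}.
\newblock Springer-Verlag, Berlin, 1998.

\bibitem[Iwa]{Iwa}
H.~Iwaniec.
\newblock Prime geodesic theorem.
\newblock {\em J. Reine Angew. Math.}, 349:136--159, 1984.

\bibitem[Kan]{Kan}
I.~Kaneko.
\newblock The prime geodesic theorem for Bianchi orbifolds.
\newblock arXiv:2403.06626 (the version with this title).

\bibitem[Ken]{Ken}
D.~G. Kendall.
\newblock On the number of lattice points inside a random oval.
\newblock {\em Quart. J. Math. Oxford Ser.}, 19:1--26, 1948.

\bibitem[Koy]{Koy}
S.~Koyama.
\newblock Prime geodesic theorem for the Picard manifold under the mean-Lindel\"of hypothesis.
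\newblock {\em Forum Math.}, 13(6):781--793, 2001.

\bibitem[KY]{KY}
R.~Khan and M.~P. Young.
\newblock Moments and hybrid subconvexity for symmetric-square $L$-functions.
\newblock {\em J. Inst. Math. Jussieu}, 22(5):2029--2073, 2023.

\bibitem[LG]{LG}
H.~Lokvenec-Guleska.
\newblock {\em Sum Formula for $\mathrm{SL}_2$ over Imaginary Quadratic Number Fields}.
\newblock Ph.D. Thesis, Utrecht University, 2004.

\bibitem[LQ]{LQ}
C.~Li and Z.~Qi.
\newblock Mean Lindel\"of hypothesis and prime geodesic theorem on Bianchi manifolds.
\newblock arXiv:2609.16181, 2026.

\bibitem[LS]{LS}
W.~Luo and P.~Sarnak.
\newblock Quantum ergodicity of eigenfunctions on $\mathrm{PSL}_2(\mathbb Z)\backslash\mathbb H^2$.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 81:207--237, 1995.

\bibitem[MMO]{MMO}
G.~Margulis, A.~Mohammadi, and H.~Oh.
\newblock Closed geodesics and holonomies for Kleinian manifolds.
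\newblock {\em Geom. Funct. Anal.}, 24(5):1608--1636, 2014.

\bibitem[Nel]{Nel}
P.~D. Nelson.
\newblock Eisenstein series and the cubic moment for $\mathrm{PGL}_2$.
\newblock arXiv:1911.06310, 2019.

\bibitem[Qi]{Qi}
Z.~Qi.
\newblock On the symmetric square large sieve inequality for $\mathrm{PSL}_2(\mathbb Z[i])\backslash\mathrm{PSL}_2(\mathbb C)$ and the prime geodesic theorem for $\mathrm{PSL}_2(\mathbb Z[i])\backslash\mathbb H^3$.
\newblock arXiv:2407.17959, 2024.

\bibitem[Sar]{Sar}
P.~Sarnak.
\newblock The arithmetic and geometry of some hyperbolic three-manifolds.
\newblock {\em Acta Math.}, 151:253--295, 1983.

\bibitem[SW]{SW}
P.~Sarnak and M.~Wakayama.
\newblock Equidistribution of holonomy about closed geodesics.
\newblock {\em Duke Math. J.}, 100(1):1--57, 1999.

\bibitem[SY]{SY}
K.~Soundararajan and M.~P. Young.
\newblock The prime geodesic theorem.
\newblock {\em J. Reine Angew. Math.}, 676:105--120, 2013.

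\bibitem[Zag]{Zag}
D.~Zagier.
\newblock Eisenstein series and the Riemann zeta function.
\newblock In {\em Automorphic Forms, Representation Theory and Arithmetic (Bombay, 1979)}, pages 275--301. Tata Inst. Fund. Res., 1981.

\end{thebibliography}

\end{document}
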